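# Feedback Vertex Number and Ladder Number are the Frontiers of Tractability for Upward and Orthogonal Planarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upward planarity testing and Rectilinear planarity testing are W[1]-hard when treewidth is the parameter, and it has been open which structural parameters make them fixed-parameter tractable. We settle this for all minor-monotone parameters that are stable under adding a vertex and, in the upward case, under subdividing edges. For such a parameter, upward planarity is FPT if the parameter bounds the feedback vertex number, and W[1]-hard otherwise. Rectilinear planarity, and more generally bend minimization, is FPT if the parameter bounds the length of the longest ladder minor, and W[1]-hard otherwise. Both algorithms are new. The first runs in time $2^{O(k)}n^{O(1)}$ for feedback vertex number $k$, which is optimal under ETH.

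## 1 Introduction

A directed acyclic graph is *upward planar* if it can be drawn without crossings so that every arc rises from its tail to its head. An *orthogonal drawing* of a graph is a crossing-free drawing whose edges consist of horizontal and vertical segments. The graph is *rectilinear planar* if it has such a drawing without bends.

The two recognition problems have had parallel histories. With a prescribed embedding, both reduce to network flow [2,27]. With a free embedding, both are NP-complete [18]. Polynomial algorithms exist for single-source digraphs [3], for orthogonal drawings of subcubic graphs [9], and for treewidth two [13,14].

Upward planarity is fixed-parameter tractable (FPT) by the number of triconnected components or the feedback edge number [6,19], and by the number of sources or the treedepth [7]. Bend minimization is FPT by the number of degree-four vertices [15], and by the number of bends plus the number of vertices of degree at most two [11]. Both problems are in XP by treewidth [7,12].

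Jansen, Khazaliya, Kindermann, Liotta, Montecchiani, and Simonov [21] proved that both problems are W[1]-hard by treewidth, and they asked which more restrictive parameters give FPT algorithms. We answer this for a whole family of parameters at once. A *parameter* is a computable function $p$ from graphs to $\mathbb N$. For digraphs it is evaluated on the underlying graph. Consider the following properties, where $g$ is some computable nondecreasing function.

- **P1.** $p(H)\le p(G)$ whenever $H$ is a minor of $G$.
- **P2.** $p(G)\le g(p(G-v))$ for every vertex $v$.
- **P3.** $p(G')\le g(p(G))$ for every subdivision $G'$ of $G$.

We say that $p$ *bounds* $p'$ if $p'(G)\le h(p(G))$ for some function $h$ and all $G$. The *feedback vertex number* $\operatorname{fvs}(G)$ is the least number of vertices meeting all undirected cycles. The *ladder number* $\operatorname{lad}(G)$ is the largest $\ell$ such that the ladder with $\ell$ rungs, the $2\times\ell$ grid, is a minor of $G$.

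**Theorem 1.** *Let $p$ be a parameter satisfying P1 and P2.*

*(a) Suppose that $p$ also satisfies P3. Upward planarity testing parameterized by $p$ is FPT if $p$ bounds $\operatorname{fvs}$, and W[1]-hard otherwise.*

*(b) Rectilinear planarity testing and bend minimization parameterized by $p$ are FPT if $p$ bounds $\operatorname{lad}$, and W[1]-hard otherwise.*

Treewidth and pathwidth satisfy P1–P3. So do elimination distance to forests and vertex deletion distance to pseudoforests, to cacti, or to treewidth two. So do $\operatorname{fvs}$ and $\operatorname{lad}$ themselves. Each problem therefore has a weakest tractable parameter in the family, and the two differ. For instance, deletion distance to cacti is tractable for orthogonal drawings and W[1]-hard for upward drawings. The positive halves of Theorem 1 come from the following result.

**Theorem 2.** *Upward planarity of an $n$-vertex digraph with feedback vertex number $k$ can be tested in time $2^{O(k)}n^{O(1)}$, and not in time $2^{o(k)}n^{O(1)}$ unless ETH fails. The minimum number of bends of an $n$-vertex graph with ladder number $\ell$ can be computed in time $f(\ell)\,n^{O(1)}$ for a computable $f$.*

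Our algorithms build on spirality [9,13] and on dynamic programming over SPQR-trees, in particular the framework of Chaplick et al. [7]. Ortali [26] recently bounded the number of arithmetic progressions in the spirality sets of series-parallel graphs in terms of their degree-four vertices. We bound a similar quantity by different arguments. Our gadgets descend from the tendrils of Garg and Tamassia [18], and Frati [17] earlier encoded Partition in upward planarity. Sidon-type sets were used for the related planar flow problems by Bodlaender and Szilágyi [4]. The form of Theorem 1 is modeled on the kernelization dichotomy of Bougeret, Jansen, and Sau [5]. Huynh et al. [20] showed that the ladder number is functionally equivalent to 2-connected treedepth.

Section 2 defines the problems used in the reductions. Section 3 outlines the proofs and derives both theorems, and Section 4 lists open questions. Statements marked $\star$ are proved in the appendix.

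## 2 Preliminaries

Graphs are simple, and we follow [8] for parameterized complexity and the Exponential Time Hypothesis (ETH). For a set $S$ of integers, $\pm S$ denotes $S\cup(-S)$. The edges of the $r\times r$ grid are oriented rightwards and upwards, and its bounded faces are *cells*. Our reductions start from the following problem.

> **Grid Tiling**
> **Input:** A nonempty set of integer pairs for each vertex of the $r\times r$ grid.
> **Parameter:** $r$.
> **Question:** Can one pair be chosen at each vertex so that vertical neighbors agree in the first coordinate and horizontal neighbors in the second?

It is W[1]-hard, and under ETH it has no $f(r)n^{o(r)}$-time algorithm [8, Thm. 14.28].

Integers $\sigma_e$ on the grid edges are *balanced* if $\sigma_{\rm bottom}+\sigma_{\rm right}-\sigma_{\rm top}-\sigma_{\rm left}=0$ for every cell. Equivalently, there is a function $\pi$ on the vertices with $\sigma_{uv}=\pi(v)-\pi(u)$. The intermediate problem below is a relative of the Circulating Orientation problem used in [21].

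> **Grid Balancing**
> **Input:** A positive multiple $L$ of 32, in unary, and for each edge $e$ of the $r\times r$ grid a nonempty set $S_e\subseteq[L,2L]$ of multiples of 32.
> **Question:** Is there a balanced choice of values $\sigma_e\in\pm S_e$?

## 3 Overview

### 3.1 Upward planarity by feedback vertex number

We describe a drawing by giving each edge an integer *potential*, which records its direction together with the number of turns made so far. For a fixed embedding, the valid potentials are the solutions of a system of difference and parity constraints. A subgraph attached at two vertices can realize some set of potential differences between these vertices. Such a set may have many gaps, and the gaps are the source of hardness.

We prove that each of these sets is a union of $2^{O(k)}$ arithmetic progressions of step two. The SPQR-tree may have unbounded degree and depth, so this needs three facts.

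- A subgraph that meets the feedback vertex set in only one of its two attachment vertices has no gaps.
- Among arbitrarily many parallel subgraphs whose interiors avoid the feedback vertex set, only a constant number matter.
- An arbitrarily long sequence of nested flips around one vertex multiplies the number of progressions by only a constant.

A rigid component is then handled by guessing one progression for each of $O(k)$ children.

**Lemma 1 ($\star$).** *Upward planarity can be tested in time $2^{O(\operatorname{fvs}(G))}n^{O(1)}$.*

### 3.2 Bend minimization by ladder number

At maximum degree four, excluding a ladder bounds the depth of the SPQR-tree and the size of its rigid components. Only series compositions remain unbounded. Their members interact through a single sum, so the whole problem is an integer program of bounded dual treedepth.

**Lemma 2 ($\star$).** *The minimum number of bends can be computed in time $f(\operatorname{lad}(G))\,n^{O(1)}$ for a computable $f$.*

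### 3.3 From Grid Tiling to planarity testing problems

We reduce Grid Tiling to Grid Balancing. We then replace each grid edge $e$ by a gadget whose total turn must be close to $\pm S_e$. The basic part of a gadget is a *coil*, a path that is forced to turn the same way at all its inner vertices.

For upward drawings, two coils in series can exclude any one value, and many such pairs in parallel carve out $\pm S_e$. For rectilinear drawings, a series of coils forms a subset sum, and one bypass path forces the subset to be a singleton.

A *round of attachments* adds at most one pendant path at each vertex of a graph.

**Lemma 3 ($\star$).** *There is a polynomial-time reduction from Grid Tiling to Upward planarity testing with the following property. After deleting $r^2$ vertices, the output arises from a disjoint union of cycles by two rounds of attachments.*

**Lemma 4 ($\star$).** *There is a polynomial-time reduction from Grid Tiling to Rectilinear planarity testing whose output is a minor of a ladder after deleting $O(r^2)$ vertices.*

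The outputs have treewidth $O(r)$, so these lemmas imply the main theorem of [21]. They also show that upward planarity is W[1]-hard by deletion distance to pseudoforests, in contrast with Lemma 1 for forests. Single coils give the matching lower bound for Lemma 1.

**Lemma 5 ($\star$).** *Unless ETH fails, upward planarity cannot be tested in time $2^{o(\operatorname{fvs}(G))}n^{O(1)}$.*

Lemmas 1, 2 and 5 together are Theorem 2.

### 3.4 The classification

*Proof of Theorem 1.* (a) Suppose first that $p$ is unbounded on disjoint unions of triangles. By P1, the number of disjoint cycles in $G$ is at most a computable function of $p(G)$. The Erdős–Pósa theorem [16] then gives a computable bound on $\operatorname{fvs}(G)$, and Lemma 1 applies.

Otherwise $p$ is bounded on disjoint unions of triangles, so it does not bound $\operatorname{fvs}$. By P3 it is bounded on disjoint unions of cycles. A round of attachments can be carried out by adding one vertex, subdividing its edges, and deleting it again. By P1–P3, two rounds keep $p$ bounded by a constant. Applying P2 another $r^2$ times bounds $p$ on the outputs of Lemma 3 by a computable function of $r$. Thus Lemma 3 is a parameterized reduction.

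(b) If $p$ is unbounded on ladders, then P1 gives a computable bound on $\operatorname{lad}(G)$ in terms of $p(G)$, and Lemma 2 applies. Otherwise $p$ does not bound $\operatorname{lad}$, and by P1 and P2 the reduction of Lemma 4 is a parameterized reduction. ∎

## 4 Conclusion

We determined which parameters with properties P1–P3 make upward planarity tractable, and which with P1 and P2 do so for orthogonal planarity.

Neither stability property can simply be dropped. Treedepth satisfies P1 and P2 and does not bound $\operatorname{fvs}$, yet upward planarity is FPT by treedepth [7]. For P2, take the parameter that is 0 on graphs of treewidth at most two and equals the feedback edge number on all others. It satisfies P1 and P3 and makes both problems FPT, but it bounds neither $\operatorname{fvs}$ nor $\operatorname{lad}$.

We leave open the classification of upward planarity without P3, and whether the problem has a polynomial kernel by feedback vertex number. Theorem 1 does not address parameters that depend on an embedding, such as the dual cutwidth proposed in [21].

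## A Preliminaries

Inputs may be assumed connected and planar and, in the orthogonal case, of maximum degree at most four.

### A.1 Representations

Let $q=2$ in the upward case and $q=4$ in the orthogonal case. We measure angles in units of $2\pi/q$. A *representation* consists of a plane embedding, an integer label for each angle and, in the orthogonal case, bends on the edges. It must satisfy the following conditions.

- **R1.** In the upward case, labels are nonnegative, and a label is odd exactly when one of its two arcs enters the vertex and the other leaves it. In the orthogonal case, labels are positive.
- **R2.** The labels at each vertex sum to $q$.
- **R3.** For each face, sum $q/2-\lambda$ over its labels $\lambda$, add the number of its convex bends, and subtract the number of its reflex bends. The result is $q$ for an inner face and $-q$ for the outer face.

**Theorem 3 ([2,13,27]).** *Every upward planar or orthogonal drawing of a connected graph induces a representation, and every representation is induced by a drawing.*

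In particular, representations restrict to connected subgraphs. The *turn* of a path at an inner vertex is the angle on its left minus $q/2$. The turn of the path is the sum of these values. In a drawing without bends, the turns around any cycle sum to $\pm q$.

### A.2 Potentials

A *bipolar orientation* is an acyclic orientation with a single source $s$ and a single sink $t$. A 2-connected graph has one for every edge $st$ [24]. We call this orientation *forward*. It is unrelated to the arcs of an input digraph. An edge is *late* at its forward tail and *early* at its forward head.

Consider an embedding with $s$ and $t$ on the outer face. At each vertex the early edges are consecutive, and so are the late edges. Each face is bounded by two forward paths.

Give each edge an integer *potential* $\theta$ at each of its two ends. Let $e_1,\dots,e_a$ be the early edges and $f_1,\dots,f_b$ the late edges at a vertex, from left to right. Label the angles between consecutive early edges, between consecutive late edges, on the left, and on the right by
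$$\theta(e_i)-\theta(e_{i+1}),\qquad \theta(f_{i+1})-\theta(f_i),\qquad \tfrac q2+\theta(f_1)-\theta(e_1),\qquad \tfrac q2+\theta(e_a)-\theta(f_b).$$
The outer angles at $s$ and $t$ are labeled so that R2 holds.

Let $\Delta(e)$ be the potential of $e$ at its head minus that at its tail. In the orthogonal case, $e$ gets $|\Delta(e)|$ bends, turning right if $\Delta(e)>0$ and left otherwise. In the upward case we require $\Delta(e)=0$ and write $\theta(e)$ for the common value.

**Lemma 6.** *The labels and bends obtained from potentials satisfy R2 and R3. Conversely, every representation with this embedding arises from potentials, after canceling opposite bends on each edge.*

*Proof.* The four formulas sum to $q$ around a vertex. Conversely, labels satisfying R2 determine potentials at each vertex up to an additive constant.

Let $\beta(e)$ be the number of right bends minus the number of left bends of $e$. For an inner face with left path $P$ and right path $P'$, the potentials telescope, and the sum in R3 equals
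$$q+\sum_{e\in P}(\beta(e)-\Delta(e))-\sum_{e\in P'}(\beta(e)-\Delta(e)).$$
For the outer face we get $-q$ plus the analogous terms. So $\beta=\Delta$ implies R3. Conversely, R3 says that $\beta-\Delta$ sums to zero around each inner face. Hence the additive constants can be chosen so that $\beta=\Delta$. ∎

### A.3 The decomposition tree

Let $B$ be 2-connected, with an edge $st$ and a bipolar orientation. We use the SPQR-tree [10] in the following form. Its nodes are subgraphs called *pieces*. A piece has two *poles*, its forward source $u$ and sink $v$. Its other vertices are *interior* and have all their edges in the piece. The root is $B$, with poles $s,t$.

A leaf is a single edge. Any other piece arises from a *skeleton* by replacing the edges with its children.

- In an **S-node** the skeleton is a path, and no child is an S-node.
- In a **P-node** it is a bundle of parallel edges, and no child is a P-node.
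- In an **R-node** it is a simple graph $H$ without the edge $uv$, such that $H+uv$ is 3-connected.

The embeddings of a piece with its poles on the outer face arise from independent choices. We choose an order of the children at each P-node, and one of two mirror-image skeleton embeddings at each R-node.

### A.4 Cut vertices

In the upward case we first *expand* the input [3]. Each vertex with both entering and leaving arcs is replaced by an arc $v'v''$, where $v'$ takes the entering arcs and $v''$ the leaving arcs. This preserves upward planarity. We call $v'v''$ the *special edge* of $v'$ and of $v''$. The non-special edges at a vertex either all enter it or all leave it.

In the orthogonal case, a vertex lying in two 2-connected blocks is *marked*.

A *block instance* consists of a 2-connected block $B$, an edge $st$ of $B$, and an integer $\lambda$. It asks for a representation of $B$ with $s$ and $t$ on the outer face and outer label at least $\lambda$ at $s$. In the orthogonal case, marked vertices must have labels 1 and 3, and the number of bends is to be minimized.

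**Lemma 7.** *Upward planarity testing and bend minimization reduce in polynomial time to block instances.*

*Proof.* Root the block tree at a block. Let $B$ be another 2-connected block, with parent cut vertex $c$ and parent block $P$. We require $c$ to lie on the outer face of $B$, with outer label at least $\lambda$, where:

- in the upward case, $\lambda=2$ if $P$ contains the special edge of $c$, and $\lambda=0$ otherwise;
- in the orthogonal case, $\lambda=2$ if $P$ is a bridge, and $\lambda=3$ otherwise.

We claim that the input has a representation if and only if, for some root, all blocks have representations that meet these requirements and respect the marks. Moreover, the bends add up. Given the claim, it suffices to try all roots and, in each block, all choices of $st$, with $s=c$ in non-root blocks.

Given a drawing, choose a root block with an edge on the outer face. Then the edges of $P$ at $c$ lie in the outer angle of $B$, which gives the bounds $\lambda$. At a marked vertex the two edges of each block are consecutive, which gives the labels 1 and 3.

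Conversely, attach the blocks top-down. Let $\alpha$ be the outer label of a child block at $c$. Insert the child into an angle at $c$ with label $\beta$ in the graph built so far. These two angles are replaced by two new ones. If the new labels satisfy R1 and sum to $\alpha+\beta-q$, then R2 and R3 are preserved. It remains to find such labels.

In the orthogonal case we need $\alpha+\beta\ge6$. Attach the 2-connected child first, if there is one. Then either $\beta=4$ and $\alpha\ge2$, or $\alpha=\beta=3$. For a bridge we have $\alpha=4$, and some $\beta\ge2$ exists because the current degree of $c$ is at most three.

In the upward case, suppose $P$ contains the special edge of $c$. Then $\alpha=2$. Use an angle next to the special edge, with new labels $1$ and $\beta-1$. Otherwise, attach the child containing the special edge last, if there is one. At each step all current arcs at $c$ have the same direction, so there is an angle with $\beta=2$. Give label 1 to each new angle bounded by the special edge, and even labels to the others, with total $\alpha$. ∎

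## B Upward Planarity Testing by Feedback Vertex Number

Compute a 2-approximate feedback vertex set [1] and expand the input. Let $X$ consist of the vertices of this set, taking both copies of each split vertex. Then $X$ is a feedback vertex set of size $O(\operatorname{fvs}(G))$, and the special edge of a vertex of $X$ has both ends in $X$. By Lemma 7 we consider one block instance $B$.

### B.1 Tables

A *realization* of a piece is an embedding with the poles on the outer face, together with potentials satisfying the following conditions.

- **U1.** $\theta(e)$ is even if and only if the arc $e$ points forward.
- **U2.** At each vertex, from left to right, late potentials are nondecreasing and early potentials are nonincreasing.
- **U3.** $|\theta(e)-\theta(f)|\le1$ whenever $e$ is early and $f$ is late at a common vertex.

Thus every edge has a prescribed *parity*. Mirroring the embedding and negating all potentials gives another realization. Exchanging early with late and negating all potentials also preserves the conditions, so arguments about the source of a piece apply equally to its sink.

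A *window* is an interval of one, two or three integers. The *table* $\Phi(K)$ is the set of window pairs $(W,W')$ such that some realization of $K$ has its source potentials in $W$ and its sink potentials in $W'$.

Conditions U1–U3 are R1 written in terms of potentials, up to adding 1 to all of them. By Lemma 6, the block instance is therefore solvable if and only if $\Phi(B)$ contains a pair, with $|W|=1$ if $\lambda=2$.

Tables compose as follows.

> **(C)** A pair $(W,W')$ is in $\Phi(K)$ if and only if we can choose an embedding of the skeleton and a pair from the table of each child with two properties. At each skeleton vertex, U2 and U3 hold for all elements of the chosen windows. At the poles, the chosen windows lie in $W$ and $W'$.

Sufficiency is immediate. For necessity, take as windows the exact ranges of the children in a realization of $K$. At interior vertices these contain at most three integers, by U3.

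The *shape* of $(W,W')$ consists of the sizes of the windows and the parities of their minima, so there are 36 shapes. The *offset* is $\min W'-\min W$. Tables are invariant under shifting both windows by 2. Hence $\Phi(K)$ is given by one set of offsets per shape, and by U3 these offsets have absolute value $O(n)$.

A *run* is a set $\{\sigma,\sigma+2,\dots,\sigma'\}$. Let $N(K)$ be the total number of maximal runs in the 36 sets. We reject if a table is empty, so assume $N(K)\ge1$.

A *lattice system* is a set of constraints $z-z'\le c$ and $z\equiv c \pmod 2$ on integer variables. The next lemma rests on closure under minimum, as in [22].

**Lemma 8.** *If a lattice system prescribes the parities of $z_1$ and $z_2$, then the values of $z_2-z_1$ over its solutions form a run or the empty set. Whether there is a solution within a given polynomial range can be decided in polynomial time.*

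*Proof.* Solutions are closed under componentwise minimum and under adding $\pm2$ to all variables. Take two solutions $z,z'$, shifted so that $z_1=z_1'$, with $z_2<z_2'$. Then $\min(z+2,z')$ is a solution with difference $z_2-z_1+2$.

For the algorithm, start all variables at the top of the range. Repeatedly decrement a variable that violates its parity or is the variable $z$ in a violated constraint $z-z'\le c$. No variable ever drops below its value in any solution within the range. ∎

### B.2 Pieces without interior feedback vertices

A piece is *loaded* if it has an interior vertex in $X$, and *empty* otherwise. It is *simple* if it is a single edge, or if it is empty and has at most one pole in $X$.

Let $K$ be a simple piece. By symmetry, assume that its sink $v$ is not in $X$ or that $K$ is an edge. Then $K-u$ is a tree, oriented forward towards $v$. All edges at $u$ have the same parity, because either there is only one of them or none is special for $u$.

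For an edge $e$, let $A(e)$ be the least number of parity changes along a forward path that starts at $u$ and ends with $e$. Let $A(K)$ be the minimum of $A(e)$ over the edges at $v$.

**Lemma 9.** *Let $K$ be simple, and let $\alpha$ have the parity of the edges at $u$. For each edge $e$ at $v$, let $t_e$ have the parity of $e$ and satisfy $|t_e-\alpha|\le A(e)$. Then $K$ has a realization with potential $\alpha$ on all edges at $u$ and $t_e$ on each $e$. Moreover, $\Phi(K)$ is the projection of a lattice system onto the four window endpoints.*

*Proof.* Work from $v$ towards $u$. Let $e'$ immediately precede an edge $e$ whose potential is known. If their parities agree, give $e'$ the same potential. Otherwise move one step towards $\alpha$, or one step in either direction if $\theta(e)=\alpha$. This maintains $|\theta(e)-\alpha|\le A(e)$, so the edges at $u$ receive $\alpha$.

Order the early edges at each vertex by potential. Any such ordering of the tree gives a planar embedding, and U2 holds at $u$ because all potentials there are equal.

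For the second claim, put $A=A(K)$. We show that $(W,W')\in\Phi(K)$ if and only if $W$ contains an $\alpha$ of the right parity such that the following holds.

- If all edges at $v$ have the same parity, then $W'$ contains a value $t$ of that parity with $|t-\alpha|\le A$.
- If both parities occur at $v$, then $W'$ contains two values $\tau,\tau+1$ with $-A-1\le\tau-\alpha\le A$.

Sufficiency follows from the first claim, since edges at $v$ with the other parity than a minimizing edge have $A(e)\ge A+1$.

For necessity, take a path attaining $A$. Let $\alpha$ and $t$ be its first and last potentials. Then $|t-\alpha|\le A$ by U1 and U3. If both parities occur at $v$, then $W'$ also contains $t-1$ or $t+1$. ∎

**Lemma 10.** *Let $K$ be an S-node or an R-node, and let $\Pi$ be the product of $N(K')$ over its non-simple children $K'$. Then $N(K)\le72\,\Pi$, and $\Phi(K)$ can be computed from the children's tables in time $\Pi\cdot n^{O(1)}$.*

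*Proof.* Choose an embedding of the skeleton, and one maximal run for each non-simple child. By Lemma 9, rule (C) becomes a lattice system. By Lemma 8, it contributes at most one run to each shape. ∎

For a piece $J$, let $\Sigma(J)$ be the set of values $\beta-\alpha$ over realizations with constant potential $\alpha$ at the source and constant potential $\beta$ at the sink.

**Lemma 11.** *Let $J$ be an empty piece that is not a P-node. Then $N(J)\le72$. There are $a_J,b_J$ such that $\Sigma(J)$ consists of all integers $\sigma$ of one parity with $a_J\le|\sigma|\le b_J$.*

If $\Sigma(J)$ is empty, we put $a_J=\infty$ and $b_J=-\infty$.

*Proof.* The claims are clear for an edge. Otherwise no child joins the two poles of $J$, so all children are simple, and Lemma 10 gives the first claim. For each skeleton embedding, the values $\beta-\alpha$ form a run $I$ or the empty set, by Lemma 8. The mirror embedding gives $-I$. Hence $\Sigma(J)=I\cup(-I)$, which has the stated form. ∎

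### B.3 Parallel compositions

**Lemma 12.** *The table of a P-node $K$ can be computed from its children's tables in polynomial time. Moreover, $N(K)=O(1+\sum N(K'))$, where the sum is over the loaded children $K'$.*

*Proof.* In a realization, call a child *narrow* if its potentials are constant at each pole, and *wide* otherwise. Suppose the pole potentials lie in $W$ and $W'$. By U2, at most two children are nonconstant at each pole, so at most four children are wide.

To test $(W,W')$, guess the wide children, their window pairs, and the set of singleton pairs used by the narrow children. Check that these constantly many pairs can be ordered as (C) requires. Then check that each remaining child has one of the singleton pairs in its table. This takes polynomial time.

For the bound, fix a shape. By (C), whether an offset $\sigma$ occurs depends only on which offsets in $[\sigma-2,\sigma+2]$ occur for which shapes in the children's tables. So a maximal run of $K$ can end only within distance 4 of an end of a maximal run of a child. Therefore
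$$N(K)=O\Big(\sum_{\text{all children }K'}N(K')\Big).\tag{1}$$

Call a child *ordinary* if it is empty and contains no special edge of a pole. At most two empty children are not ordinary. At each pole, all edges of ordinary children have the same parity. If there are at most ten ordinary children, (1) and Lemma 11 finish the proof.

Otherwise, keep five ordinary children with the largest values $a_J$ and five with the smallest values $b_J$. Delete the other ordinary children, and call the result $K^*$. By (1) and Lemma 11, $K^*$ satisfies the claimed bound. Let $a^*$ be the fifth largest $a_J$, and $b^*$ the fifth smallest $b_J$.

Consider an offset $\sigma$. For a narrow child, the difference between its sink and source potentials is within 2 of $\sigma$. If $|\sigma|<a^*-2$ or $|\sigma|>b^*+2$, five children would have to be wide, so $\sigma$ does not occur for $K$.

If $a^*+2\le|\sigma|\le b^*-2$, then $\sigma$ occurs for $K$ exactly when it occurs for $K^*$. To see this, take a realization of $K^*$ and a kept ordinary child $J_0$. Let $\alpha$ and $\beta$ be the potentials of the leftmost edges of $J_0$ at the two poles. For every deleted child $J$, the parities match and $a_J\le|\beta-\alpha|\le b_J$. So $J$ has a narrow realization with potentials $\alpha,\beta$, which we insert immediately to the left of $J_0$.

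Only $O(1)$ offsets fall under neither case. Hence $N(K)\le N(K^*)+O(1)$. ∎

### B.4 Nested flips

Let $K_0$ be a piece with source $u\in X$ and with a single edge $f_0$ at its sink $x_1\notin X$. A *chain over $K_0$* is a piece $K$ obtained as follows. Append a forward path $x_1\dots x_{m+1}$ that avoids $X$ and has edges $f_1,\dots,f_m$. Then add one or more *spokes*. A spoke is a simple piece with source $u$ and sink $x_j$ for some $j\le m$, having a single edge at $x_j$. Chains with sink $u$ are defined symmetrically.

In an embedding of $K$, each spoke ending at $x_j$ lies to the left or to the right of the whole part ending with $f_{j-1}$. These choices are independent.

**Lemma 13.** *If $K$ is a chain over $K_0$, then $N(K)=O(N(K_0))$, independently of $m$.*

*Proof.* Fix windows $W_0\subseteq W$. Consider the realizations of $K$ whose potentials at $u$ lie in $W$ and satisfy three further conditions:

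- those of $K_0$ lie in $W_0$;
- those of left spokes are at most $\min W_0$;
- those of right spokes are at least $\max W_0$.

Let $Y$ be the set of values of $\theta(f_m)$ in these realizations. A pair $(W,W')$ lies in $\Phi(K)$ exactly when $W'$ meets $Y$ for some $W_0$. So it suffices to cover $Y$ by $N(K_0)+O(1)$ runs contained in $Y$. Let $Y_0$ be the set of values of $\theta(f_0)$ in realizations of $K_0$ with source potentials in $W_0$. It has at most $N(K_0)$ maximal runs.

All spokes have the same parity at $u$. Let $\alpha^-$ and $\alpha^+$ be the least and greatest elements of $W$ with that parity. If there are none, $Y$ is empty.

Suppose that $\alpha^->\min W_0$ or $\alpha^+<\max W_0$. Then all spokes lie on the same side, and the spokes at each $x_j$ together form one simple piece. By Lemmas 8 and 9, each run of $Y_0$ yields at most one run in $Y$. From now on assume $\alpha^-\le\min W_0$ and $\alpha^+\ge\max W_0$.

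Put $\rho_j=\theta(f_j)-\alpha^-$. Let $\delta_j$ be 0 if $f_{j-1}$ and $f_j$ have the same parity, and 1 otherwise. Let $A_j$ be the minimum of $A(J)$ over the spokes $J$ at $x_j$, or $\infty$ if there are none. Define
$$D(i,j)=\sum_{i<h\le j}\delta_h,\qquad E_j=\min_{1\le i\le j}\big(A_i+D(i,j)\big).$$
Note that $E_j\le A_j$, and that $E_m\le E_j+D(j,m)$.

In every realization under consideration, $|\rho_j-\rho_{j-1}|=\delta_j$ and $|\rho_j|\le A_j+3$. Hence $|\rho_j|\le E_j+3$. Call an index $j\ge1$ *safe* if $|\rho_j|\le E_j-3$.

**Claim 1.** *A realization of the part ending with $f_{j-1}$ extends to the part ending with $f_j$, for every $\rho_j$ with $|\rho_j-\rho_{j-1}|=\delta_j$ that makes $j$ safe. The extension respects the conditions at $u$.*

To prove the claim, give the last edge of each spoke at $x_j$ a potential $t$ of the right parity within 1 of $\theta(f_j)$. If $t>\theta(f_{j-1})$, put the spoke on the left, with potential $\alpha^-$ at $u$. Otherwise put it on the right, with potential $\alpha^+$. Sort the spokes on each side by $t$. Since $|t-\alpha^\pm|\le A_j$, Lemma 9 realizes each spoke. Conditions U2 and U3 hold at $u$ and at $x_j$, which proves the claim.

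Let $Z$ be the set of values of the parity of $f_m$ that make $m$ safe. Then $Y\setminus Z$ has $O(1)$ elements. We cover $Y\cap Z$ according to two types of realizations.

*All indices are safe.* By Claim 1, the values obtained in this way are the endpoints of the walks that start in $Y_0$, take steps $\pm\delta_j$, and are safe throughout. These conditions are difference and parity constraints. By Lemma 8, each run of $Y_0$ gives at most one run.

*Some index is unsafe.* Let the realization end in $y\in Z$, and let $j<m$ be its last unsafe index. Suppose $\rho_j\ge0$, so that $\rho_j>E_j-3$. For any $y'\in Z$ with $y'\ge y$, define
$$\rho'_i=\max\{\rho_i,\ y'-\alpha^--D(i,m)\}\qquad(j\le i\le m).$$
The second term is at most $E_m-3-D(i,m)\le E_i-3$. Therefore $\rho'_j=\rho_j$, and every $i>j$ is safe for $\rho'$.

Both terms are walks with steps $\pm\delta_i$ and equal parities, so their maximum is such a walk too. Keep the realization up to $f_j$ and extend it along $\rho'$ by Claim 1. This shows $y'\in Y$. Thus all such endpoints $y$ lie in one run contained in $Y$, which reaches the top of $Z$. The case $\rho_j<0$ gives one further run, symmetrically. ∎

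### B.5 Counting runs

**Lemma 14.** *A piece $K$ with $k$ interior vertices in $X$ has $N(K)\le2^{O(k+1)}$.*

*Proof.* For empty pieces this follows from Lemmas 11 and 12. Call a loaded node *plain* if it has exactly one loaded child and no non-pole vertex of its skeleton is in $X$.

Each interior vertex of $K$ is a non-pole skeleton vertex of exactly one node. Hence the subtree of $K$ has fewer than $2k$ loaded nodes that are not plain.

Consider such a node, with $c$ loaded children and $j$ non-pole skeleton vertices in $X$. If it is an S-node or an R-node, its skeleton is simple and planar. So at most $3(j+2)$ of its children are empty and non-simple. By Lemmas 10 and 12, the node's value of $N$ is at most $2^{O(1+c+j)}$ times the product of the values of its loaded children. These exponents sum to $O(k)$.

The plain nodes form fewer than $2k$ maximal downward paths. It remains to show that each path multiplies $N$ by only a constant. A single plain node does so, by Lemmas 10 and 12.

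Going down the path, the set of poles that lie in $X$ can only shrink. We split the path according to the size of this set.

*Two poles in $X$.* Only a P-node shares both poles with a child, and that child is not a P-node. So this part has at most two nodes.

*One pole $u\in X$.* Each node of this part except the last has a loaded child with pole $u$. Such a node is not an R-node. Otherwise its skeleton minus $u$ would be 2-connected and would give a cycle avoiding $X$.

So these nodes alternate between S-nodes and P-nodes. Each such S-node appends a path avoiding $X$ to its loaded child. Each such P-node adds spokes, because two edges of one empty child at the pole outside $X$ would close a cycle avoiding $X$. Hence the first of these S-nodes equals the last or is a chain over it. Lemma 13 handles all but $O(1)$ nodes of this part.

*No pole in $X$.* Suppose there is an R-node, with a skeleton on $\nu\ge4$ vertices. After removing the loaded edge, the skeleton still has at least $3\nu/2-2\ge\nu$ edges. This gives a cycle avoiding $X$, a contradiction.

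There is also at most one P-node. Two consecutive ones would each have an empty child, and the two paths of the S-node between them would complete a cycle avoiding $X$. So this part has at most three nodes. ∎

*Proof of Lemma 1.* Compute the tables bottom-up, using Lemmas 10 and 12. At an S-node or R-node, the loaded children have disjoint interiors, and $O(|X|)$ children are empty and non-simple. By Lemma 14, the product $\Pi$ is $2^{O(|X|)}$. Lemma 7 completes the proof. ∎

## C Bend Minimization by Ladder Number

We use two known results. The first is the special case of [25] for bounded degree. There the unavoidable subdivisions in large 3-connected graphs are shown to be wheels, graphs $K_{3,m}$, and graphs containing a long ladder. The first two are excluded by the degree bound.

**Theorem 4 ([25]).** *A 3-connected graph of maximum degree at most four has order at most a computable function of its ladder number.*

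The *dual graph* of a matrix has the rows as vertices. Two rows are adjacent if some column is nonzero in both.

**Theorem 5 ([23]).** *An integer program $\min\{w\cdot x: Ax=b,\ l\le x\le u\}$ can be solved in FPT time, parameterized by $\|A\|_\infty$ and the treedepth of the dual graph of $A$.*

Fix a block instance $B$ with ladder number at most $\ell$.

**Lemma 15.** *The depth of the decomposition tree and the skeleton sizes of P-nodes and R-nodes are bounded by a computable function of $\ell$.*

*Proof.* A P-node has at most four children. For an R-node, the graph $H+uv$ is a topological minor of $B$, so Theorem 4 applies.

Let $K_1\supset\dots\supset K_h$ be the P-nodes and R-nodes above a leaf $e$. Take a forward $s$–$t$ path through $e$ and delete $e$. This leaves two disjoint *rails*. One contains the sources of all $K_i$, and the other contains their sinks.

Let $K_i'$ be the child of $K_i$ that contains $e$. The poles of $K_i$ are connected in $K_i-E(K_i')$. So this graph contains a *rung*, meaning a path that joins the rails and is internally disjoint from them. The rung meets $K_i'$ only in its poles.

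A pole of $K_i$ has at least two edges in $K_i$, and it has fewer in $K_i'$ than in $K_i$. Hence a vertex is a pole of at most three of the $K_i$. If the rungs of $K_i$ and $K_j$ share a vertex, with $i<j$, then this vertex is a pole of $K_{i+1},\dots,K_j$. So $j\le i+3$.

Thus the rungs of $K_1,K_5,K_9,\dots$ are disjoint, and they occur in the same nesting order on both rails. It follows that $h\le4\ell$. No two S-nodes are adjacent, so the depth is $O(\ell)$. ∎

*Proof of Lemma 2.* By Lemma 6, we seek an embedding and potentials that satisfy R1, the marks and the bound $\lambda$, and that minimize $\sum_e|\Delta(e)|$.

Define a reference value $\varphi(v)$ at each vertex. If $v$ has exactly one early edge, take the potential of that edge at $v$. Otherwise take the potential of the leftmost late edge or, at $t$, of the leftmost early edge. Every potential at $v$ differs from $\varphi(v)$ by a *deviation* in $[-3,3]$.

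The *type* of a piece consists of its two left-to-right lists of deviations, one at each pole. There are constantly many types.

Consider an inner vertex of the skeleton of an S-node. Its conditions split into one condition on the early list and one on the late list:

- With one early edge, the early list is $(0)$, and only the late list is constrained further.
- With several early edges and one late edge, the late list is $(0)$, and only the early list is constrained further.
- With two edges of each kind, the lists must be $(1,0)$ and $(0,1)$.

We now build an integer program. Each piece $K$ with source $u$ and sink $v$ has a variable $\sigma_K$, standing for $\varphi(v)-\varphi(u)$. It also has 0/1 type variables that sum to 1. The remaining constraints depend on the kind of node.

- **Leaf $e$.** The value $\sigma_e$, plus the deviation at the head, minus the deviation at the tail, equals $b_e^+-b_e^-$, where $b_e^\pm\ge0$. The deviations are linear in the type variables.
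- **S-node.** The value $\sigma_K$ is the sum of the children's values. The source list of $K$ equals that of its first child, and the sink list equals that of its last child. This takes $O(1)$ equations on type variables. The conditions at inner vertices only forbid types of individual children, so they are variable bounds.
- **P-node or R-node.** Add a private variable for each skeleton vertex. Require $\sigma_K$ and each child's value to be the corresponding difference. Add a 0/1 variable for each *configuration*, meaning a skeleton embedding and a type for each child that satisfy the conditions at all non-pole skeleton vertices. Each type variable of $K$ or of a child equals the sum of the variables of the configurations that induce it.
- **Root.** Forbid the types that violate the conditions at $s$ or $t$.

The objective is to minimize $\sum_e(b_e^++b_e^-)$.

Every representation gives a solution with at most as many bends. Conversely, a solution specifies an embedding. Going down the tree, it also specifies values $\varphi(v)$ consistent with all $\sigma_K$. Adding the deviations gives valid potentials whose cost is at most the objective value.

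All coefficients have absolute value at most 3. By Lemma 15, each node has a bounded number of constraints, and the tree has bounded depth. Two constraints share a variable only if they belong to the same node, or to a node and its parent. So the treedepth of the dual graph is bounded by a computable function of $\ell$. Theorem 5 and Lemma 7 finish the proof. ∎

## D From Grid Tiling to Grid Balancing

**Lemma 16.** *Grid Tiling reduces in polynomial time to Grid Balancing on the same grid.*

*Proof.* Assume $r\ge2$. Number the pairs $(v,x)$, where $x$ is an option of the vertex $v$, from 1 to $T$. Put $D=4T^4+1$, and give the $i$-th pair the *code*
$$h(i)=i+Di^2+D^2i^3+D^3i^4.$$
If two sums of four codes are equal, then their indices have equal first four power sums. By Newton's identities, the two multisets of indices are equal.

Let $\Lambda=10\,h(T)$, and color the grid like a chessboard. For an edge $e$ with black end $v$ and white end $w$, let
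$$S_e=\{32\,(\Lambda+h(v,x)-h(w,y)) : x\text{ and }y\text{ are compatible along }e\}.$$
If some $S_e$ is empty, output a fixed no-instance. Otherwise all sets lie in $[L,2L]$ for $L=32\cdot9\,h(T)$.

Given a tiling $(x_v)$, put $\pi(v)=32(\Lambda+h(v,x_v))$ at black vertices and $\pi(w)=32\,h(w,x_w)$ at white vertices. The differences of $\pi$ form a balanced choice.

Conversely, a balanced choice selects a compatible pair of options on every edge. Divide a cell equation by 32. The codes contribute less than $\Lambda$ in absolute value, so the multiples of $\Lambda$ cancel. What remains is an equality between two sums of four codes.

Each corner of the cell contributes exactly two of these eight codes, and codes of different vertices are distinct. So the two codes of each corner are equal. Any two edges at a vertex are linked by a sequence of cells. Hence all of them select the same option, and these options form a tiling. ∎

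## E From Grid Balancing to Upward Planarity Testing

Let $a,b\ge0$ and $c\ge2$ be even. The gadget $U(a,b,c)$ has poles $s,t$ and consists of three kinds of paths.

- The **spine** is an $s$–$t$ path made of consecutive sections $Q_0,Q_1,Q_2$, with $a$, $b$ and $c$ inner vertices. In each section the arcs alternate in direction. The first and last arcs of each section point towards $t$.
- The section $Q_2$ has a **twin**, which is a copy of it with the same ends. So does $Q_1$ if $b>0$.
- Let $x$ be an inner vertex of $Q_1$ or $Q_2$, and let $x^+$ follow $x$ on the spine. The **tooth** of $x$ is a copy of the spine from $s$ to $x^+$. Its first vertex is identified with $s$, and its last vertex with $x$.

All three kinds of paths are oriented forward from their end nearer to $s$. Define
$$T(a,b,c)=\{\pm b\pm c+i : i\text{ even},\ |i|\le a\},$$
where the two signs are independent.

**Lemma 17.** *In every upward planar drawing of $U(a,b,c)$, the turn of the spine lies in $T(a,b,c)$. For each $\sigma\in T(a,b,c)$, the gadget has a realization with potential $0$ on all edges at $s$ and potential $\sigma$ on all edges at $t$.*

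*Proof.* The spine turns by $\pm1$ at each inner vertex of a section, and by 0 where two sections meet.

Let $x$ be an inner vertex of $Q_i$, with $i\in\{1,2\}$. The two spine arcs at $x$ both enter $x$ or both leave it, and the arc of the tooth does the opposite. So the tooth lies in the angle of the spine that has label 2.

The cycle formed by $Q_i$ and its twin avoids $s$ and the interiors of the teeth. Hence all teeth of $Q_i$ arrive from the side that contains $s$. So all turns along $Q_i$ have the same sign, which proves the first claim.

For the second claim, choose steps $\pm1$ at the inner vertices of the sections that sum to $\sigma$ and are constant on $Q_1$ and on $Q_2$. They define potentials on the spine, starting from 0. Give each copied edge the potential of its original.

Put the teeth of $Q_i$ on the left of the spine if its steps are $+1$, and on the right otherwise. Put its twin on the opposite side. On each side, the spine intervals spanned by these paths are nested or internally disjoint. So there is a planar embedding with these sides.

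At the ends of sections, all potentials are equal. At a vertex $x$ with a tooth, the last edge of the tooth has the potential of $xx^+$. It lies to the left of the early spine edge exactly when its potential is larger. Thus U1–U3 hold. ∎

*Proof of Lemma 3.* Apply Lemma 16. Replace each grid edge $e$ by the following gadgets in parallel, with the ends of $e$ as poles.

- One *range gadget* $U(L/4,\,L/4,\,3L/2)$. Its set $T$ consists of the even numbers in $\pm[L,2L]$.
- For each even $c\in[L,2L]$ at distance at least 6 from $S_e$, one *hole gadget* $U(L/2,\,L/2+6,\,c)$. Its set $T$ consists of the even numbers $\pm(c\pm i)$ with $6\le i\le L+6$. This set contains $\pm S_e$. It has distance at least 6 from $\pm c$, since $-c+L+6\le6$.

The digraph is acyclic. Indeed, each gadget is upward planar, all its arcs at $s$ leave $s$, all its arcs at $t$ enter $t$, and the oriented grid is acyclic.

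Suppose there is a balanced choice, given by a function $\pi$, which we may take to be even. Realize each gadget on $e$ with difference $\sigma_e$, by Lemma 17. Shift its potentials by the value of $\pi$ at its source, and embed the gadgets side by side. All edges at a grid vertex $v$ then have potential $\pi(v)$. The forward orientation is bipolar, with two opposite corners of the grid as poles. By Lemma 6 and Theorem 3, the digraph is upward planar.

Conversely, take an upward planar drawing. Let $\tau_e$ be the turn of the spine of the range gadget on $e$. Two spines on the same edge form a cycle, so their turns differ by at most 4. If $|\tau_e|$ were at distance at least 6 from $S_e$, the hole gadget with $c=|\tau_e|$ would contradict this. So $\tau_e$ is within 4 of some $\sigma_e\in\pm S_e$.

The four range spines around a cell form a cycle, so their signed turns sum to at most $2+4$ in absolute value. The signed sum of the $\sigma_e$ therefore has absolute value at most 22. It is a multiple of 32, so it is zero.

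Finally, delete the $r^2$ grid vertices. Each component is the remainder of one gadget, and its only cycle is $Q_1$ with its twin. The first round of attachments adds what is left of $Q_0$, of $Q_2$, and of the teeth of $Q_1$. The second round adds what is left of the twin and the teeth of $Q_2$. ∎

*Proof of Lemma 5.* Consider systems of equations over variables in $\{-1,1\}$, each saying that a sum of four literals is zero. Three literals are not all equal exactly when a fresh variable can complete their sum to zero. By the sparsification lemma and the linear reduction from 3-SAT to not-all-equal 3-SAT, ETH therefore gives an $\varepsilon>0$ such that these systems cannot be solved in time $O(2^{\varepsilon\nu})$. Here $\nu$ is the number of variables plus equations.

Fix a constant $r\ge2$. Split the variables into $r$ groups and the equations into $r$ groups, each of size at most $\lceil\nu/r\rceil$. The grid vertex $(i,j)$ *holds* the variables of variable group $i$ and all variables occurring in equation group $j$. The vertices holding a given variable induce a connected subgraph. Assign each equation of group $j$ to one edge of column $j$.

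Give each equation $Q$, and each pair $(v,z)$ with $v$ holding $z$, a power of ten, written $[Q]$ or $[v,z]$. Choose these powers to be distinct among the corners and sides of any one cell. Coloring by the parities of the coordinates shows that exponents $O(\nu/r)$ suffice. Put $[v,z]=0$ if $v$ does not hold $z$.

For an edge $e=uv$ and a variable $z$ held by $u$ or $v$, let
$$w(e,z)=[v,z]-[u,z]+\sum_{Q\text{ assigned to }e}(\text{coefficient of }z\text{ in }Q)\cdot[Q].$$
Choose signs $\epsilon(e,z)$, and put $\sigma_e=\sum_z\epsilon(e,z)\,w(e,z)$.

In a cell equation, each power of ten has a coefficient of absolute value at most 4. So the equation holds exactly when all these coefficients vanish. The coefficient of $[v,z]$ vanishes when the two sides of the cell at $v$ have the same sign for $z$. The coefficient of $[Q]$ vanishes when the signs on its edge satisfy $Q$. Hence a balanced choice of signs exists if and only if the system is solvable.

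Replace each edge $e$ by a series of gadgets $U(0,0,8|w(e,z)|)$, one for each $z$. By Lemma 17, the possible turns of the concatenated spines are exactly the values $8\sigma_e$. A balanced choice gives a drawing as in the previous proof. Conversely, in a drawing each signed cell sum is a multiple of 8 of absolute value at most 6, so it is zero.

Deleting the poles of all gadgets leaves a forest, so $\operatorname{fvs}=O(r\nu)$. The digraph has $2^{O(\nu/r)}\nu^{O(1)}$ vertices, with the constant in the exponent independent of $r$. An algorithm with running time $2^{o(\operatorname{fvs})}n^{O(1)}$ would thus solve the system in time $2^{o(\nu)+O(\nu/r)}$. For large $r$ this contradicts ETH. ∎

## F From Grid Balancing to Rectilinear Planarity Testing

A *coil of weight $w$* consists of consecutive vertices $x_1,\dots,x_w$ of a path, called the spine, and a separate path $o_1\dots o_{3w}$. Each $x_i$ is adjacent to $o_{3i-2}$ and $o_{3i}$.

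Let $S=\{s_1,\dots,s_m\}$ be a set of positive multiples of 32, listed with a repetition if necessary so that $m\ge2$. Put
$$M=\max S,\qquad c_i=M+s_i/2\quad(1\le i\le m),\qquad c_0=\sum_{i=1}^m c_i-2M>0.$$
The gadget $R(S)$ has a spine that visits, in order, a pole $s$, a vertex $y$, coils of weights $c_0,\dots,c_m$, a vertex $z$, and a pole $t$. It also has a *bypass*, a path from $y$ to $z$ with $M+2$ inner vertices.

**Lemma 18.** *In every rectilinear drawing of $R(S)$, the turn of the spine is within 2 of $\pm S$. For every $\sigma\in\pm S$, the gadget has a representation without bends, with $s$ and $t$ on the outer face, in which both boundary paths from $s$ to $t$ have turn $\sigma$.*

*Proof.* Let $C$ be the cycle formed by the bypass and the part of the spine between $y$ and $z$. The path $o_1\dots o_{3w}$ of a coil is disjoint from $C$, so it lies on one side of $C$. Every $x_i$ then has two edges on that side. Hence the coil turns the spine by $\pm w$.

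Let $\epsilon_0,\dots,\epsilon_m$ be the signs of the coils, and let $I=\{i\ge1:\epsilon_i=\epsilon_0\}$. The turn of the spine strictly between $y$ and $z$ is
$$\sum_{i=0}^m\epsilon_ic_i=\epsilon_0\Big(-2M+\sum_{i\in I}(2M+s_i)\Big).$$
The cycle $C$ shows that its absolute value is at most $4+2+(M+2)<2M$. This forces $|I|=1$, so the value lies in $\pm S$. The vertices $y$ and $z$ add at most 2.

For the second claim, choose signs that give the sum $\sigma$. Put a coil on the left of the spine if its sign is positive, and on the right otherwise. Label all angles inside its 4-cycles with 1. Then both boundary paths of a left coil of weight $w$ have turn $w$, and both boundary paths of a right coil have turn $-w$.

Put the bypass on the left. At $y$ and at $z$, use label 2 on the right of the spine and label 1 for the other two angles. Give the bypass turn $\sigma+2$, which its $M+2$ inner vertices allow. The face between the bypass and the coils then has sum $1+1+(\sigma+2)-\sigma=4$. The left boundary of the gadget has turn $-1+(\sigma+2)-1=\sigma$, and so does the right boundary. ∎

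*Proof of Lemma 4.* Apply Lemma 16 and replace each grid edge $e$ by $R(S_e)$. The maximum degree is four.

Given a balanced choice, start from the usual drawing of the grid. Replace each edge by the representation from Lemma 18 with turn $\sigma_e$. The sum in R3 for each face of the grid changes by the signed sum of the $\sigma_e$ around that face, which is zero. By Theorem 3, the graph is rectilinear planar.

Conversely, in a rectilinear drawing, round the turn of each spine to a value $\sigma_e\in\pm S_e$ by Lemma 18. The four spines around a cell form a cycle. So the signed sum of the $\sigma_e$ has absolute value at most $4+4+4\cdot2<32$, and it is therefore zero.

Finally, delete the grid vertices and the vertices $y,z$ of all gadgets, which are $O(r^2)$ vertices in total. The remainder is a subgraph of two disjoint paths joined by noncrossing edges. Such a graph is a minor of a ladder. ∎
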